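# How reliably can beams with the same density matrix be told apart?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beams of $N$ particles with fixed composition can be distinguished even if their one-particle density matrices coincide. We determine how reliably this can be done when the order of the particles is not available. For $d$-level particles, no measurement has error probability below $c_dN^{-(d-1)/2}$, whatever the two compositions are, and the exponent is sharp. For any two given compositions, repeated many times, we find the exact order of the optimal error and of the optimal advantage over guessing. For spin 1/2, d'Espagnat's original test is asymptotically within a factor 8 of the best possible.

PACS number(s): 03.65.Ta; 03.67.-a

## 1 Introduction

B. d'Espagnat [1] compared two beams of $N$ spin 1/2 particles. In the first, exactly half of the spins point up and half down along $Oz$. In the second, the same holds along $Ox$. Both have the density matrix $\frac12\mathrm{Id}$, but the total spin along $Oz$ fluctuates only in the second.

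Tolar and Hájíček [2] explained this as a difference between $N$-particle states. They showed that it disappears for completely random beams, such as those of the EPR experiment, and they computed the fluctuations for correlated beams. Long et al. [3] extended the fluctuation test to general compositions; see [4] for a review. These works show that some discrimination is possible. They do not determine how small the probability of a wrong answer can be made, and we know of no earlier answer to this question for general compositions.

Related problems have been solved. Yao and Zhuang [5] found optimal tests between quantum ensembles when each sample carries a label telling which other samples are in the same state. With such labels the error can decay exponentially even for equal density matrices. The particles of our beams have no labels. For unlabelled classical samples, Chen and Wang [6] determined the optimal test and its error exponent. Han and Niles-Weed [7], and then Liang and Han [8], bounded the $\chi^2$ divergence between a shuffled classical sample and its independent counterpart.

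Our aim is to find the limits of d'Espagnat's method over all compositions and all measurements. The notation is fixed in Sect. 2. In Sect. 3 we prove the sharp universal lower bound on the error. In Sect. 4 we find the exact rate for each pair of repeated compositions and return to the spin 1/2 examples.

## 2 Compositions and beam states

A *composition* is a list $a=(\rho_1,\dots,\rho_N)$ of density operators on $\mathbb C^d$, with repetitions allowed. Its one-particle density matrix is $\bar a=\frac1N\sum_i\rho_i$. When the particles arrive in random order, the state of the beam is

$$\Omega_a=\frac1{N!}\sum_{\tau\in S_N}\rho_{\tau(1)}\otimes\cdots\otimes\rho_{\tau(N)} .$$

As in [2], the particles occupy separate wave packets, so exchange statistics plays no role. The completely random beam is the special case $a=(\rho,\dots,\rho)$.

For positive operators $A,B$ put

$$\varepsilon(A,B)=\min_{0\le T\le1}\tfrac12\big[\operatorname{Tr}AT+\operatorname{Tr}B(1-T)\big].$$

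The minimum is attained at a projector. If $b=(\sigma_1,\dots,\sigma_N)$ is a second composition and both are equally likely, the least error probability is [9]

$$p(a,b)=\varepsilon(\Omega_a,\Omega_b)=\tfrac12-\tfrac14\|\Omega_a-\Omega_b\|_1 .$$

This is also the least error for beams in a fixed order, if only permutation-invariant observables, such as the total spin, are measured.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. With the optimal projector $T$,

$$\|A^{1/2}B^{1/2}\|_2\le\|A^{1/2}TB^{1/2}\|_2+\|A^{1/2}(1-T)B^{1/2}\|_2\le\sqrt{\|B\|\operatorname{Tr}AT}+\sqrt{\|A\|\operatorname{Tr}B(1-T)} .$$

Squaring gives

$$\operatorname{Tr}AB\le4\max(\|A\|,\|B\|)\,\varepsilon(A,B).\tag{1}$$

We also need Alberti's formula for the fidelity [9],

$$F(A,B):=\operatorname{Tr}\sqrt{A^{1/2}BA^{1/2}}=\inf_{X>0}\tfrac12\big(\operatorname{Tr}AX+\operatorname{Tr}BX^{-1}\big)=\inf_{X>0}\sqrt{\operatorname{Tr}AX\,\operatorname{Tr}BX^{-1}},\tag{2}$$

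and the inequality $\varepsilon\le F/2$ for states.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ run over the partitions of $N$, and put

$$\ell_i=\lambda_i+d-i,\qquad\Delta_\lambda=\prod_{i<j}(\ell_i-\ell_j),\qquad G_\lambda=\prod_{k=1}^d(1+\lambda_k)^{d-k}.$$

Schur–Weyl duality [10] gives $X^{\otimes N}=\bigoplus_\lambda R_\lambda(X)\otimes\mathrm{Id}(m_\lambda)$. Here $R_\lambda$ is the irreducible representation with highest weight $\lambda$. Its dimension and multiplicity are

$$D_\lambda=\frac{\Delta_\lambda}{\prod_{k=1}^{d}(d-k)!},\qquad m_\lambda=\frac{N!\,\Delta_\lambda}{\prod_i\ell_i!}.$$

Since $\Omega_a$ commutes with permutations,

$$\Omega_a=\bigoplus_\lambda a_\lambda\otimes\frac{\mathrm{Id}(m_\lambda)}{m_\lambda},\qquad a_\lambda\ge0,$$

and $p(a,b)=\sum_\lambda\varepsilon(a_\lambda,b_\lambda)$. Suppose that weights $w_\lambda\ge0$ satisfy $w_\lambda\|a_\lambda\|\le W$ and $w_\lambda\|b_\lambda\|\le W$ for all $\lambda$. Then (1) gives

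$$p(a,b)\ge\frac1{4W}\sum_\lambda w_\lambda\operatorname{Tr}a_\lambda b_\lambda .\tag{3}$$

Finally, for unitary $U$ let

$$\phi_a(U)=\operatorname{Tr}\Omega_aU^{\otimes N}=\prod_i\operatorname{Tr}\rho_iU=\sum_\lambda\operatorname{Tr}a_\lambda R_\lambda(U).$$

By Schur orthogonality, $a_\lambda=D_\lambda\int\phi_a(U)R_\lambda(U)^*dU$, where $dU$ is the normalized Haar measure. Hence

$$\|a_\lambda\|\le D_\lambda\int|\phi_a(U)|\,dU .\tag{4}$$

## 3 A bound for all beams

Define the *capacity* of two compositions by

$$\operatorname{Cap}(a,b)=\inf_{X>0}\prod_{i=1}^N\operatorname{Tr}(\rho_iX)\operatorname{Tr}(\sigma_iX^{-1}).$$

In this section $C$ denotes constants depending only on $d$.

**Theorem 1.** *For each $d$ there is $c_d>0$ such that, for all $N$ and all compositions $a,b$,*

$$c_d\,N^{-(d-1)/2}\operatorname{Cap}(a,b)\le p(a,b)\le\tfrac12\sqrt{\operatorname{Cap}(a,b)} .\tag{5}$$

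*The capacity is at most 1, with equality exactly when $\bar a=\bar b$. Thus beams with the same density matrix obey*

$$p(a,b)\ge c_d\,N^{-(d-1)/2},$$

*and for $d=2$ they obey*

$$p(a,b)\ge\frac{2N}{2N+1}\cdot\frac1{8\sqrt{2\pi N}} .\tag{6}$$

*The exponent is sharp: for every $N\ge d$ there are compositions of pure states with $\bar a=\bar b$ and $p(a,b)\le CN^{-(d-1)/2}$.*

The proof uses (3). Lemma 1 supplies the weights, and Lemma 2 bounds the blocks.

**Lemma 1.** *There are weights $w_\lambda$, depending only on $\lambda$ and $d$, such that for all $a,b$*

$$\sum_\lambda w_\lambda\operatorname{Tr}a_\lambda b_\lambda\ge\operatorname{Cap}(a,b),\qquad0\le w_\lambda\le CN^{(d-1)/2}\,\frac{G_\lambda}{\Delta_\lambda}.\tag{7}$$

A polynomial is called *stable* if it does not vanish when all its variables have positive imaginary part. The stable polynomials, together with zero, are closed under differentiation, under setting a variable to a real value, and under locally uniform limits of bounded degree [11].

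We use Gurvits's generalization of the van der Waerden inequality [12]. Let $q$ be stable and homogeneous of degree $N$ in $N$ variables, with nonnegative coefficients. If $q(y)\ge\gamma\,y_1\cdots y_N$ for all positive $y$, then the coefficient of $y_1\cdots y_N$ in $q$ is at least $\gamma N!/N^N$.

*Proof of Lemma 1.* Put $A=\sum_ix_i\rho_i$ and $B=\sum_jy_j\sigma_j$, and consider the entire function

$$\Phi(x,y)=\det\cosh\sqrt{AB}=\prod_{k\ge1}\det(1+t_kAB),\qquad t_k=\frac4{(2k-1)^2\pi^2}.$$

The product converges locally uniformly. We estimate the coefficient $\Gamma$ of $\prod_ix_iy_i$ from below, and then express it through the blocks. For the first inequality in (7) we may assume $\operatorname{Cap}(a,b)>0$.

*Stability.* For $t>0$ we have $\det(1+tAB)=\sum_kt^k\operatorname{Tr}(\wedge^kA\,\wedge^kB)$. The coefficients of $\wedge^kA$ and $\wedge^kB$ are positive operators, so this polynomial has nonnegative coefficients.

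It is also stable in $(x,-y)$. Indeed, let $\operatorname{Im}x_i>0$ and $\operatorname{Im}y_j<0$ for all $i,j$, and suppose that $v=-tAz$ with $z=Bv$. Then

$$\langle v,Bv\rangle=-t\,\overline{\langle z,Az\rangle}.$$

The imaginary part is $\le0$ on the left and $\ge0$ on the right. Hence $\sigma_jv=0$ for every $j$, so $z=0$ and $v=0$.

*Growth.* For positive $x,y$, formula (2) and the arithmetic–geometric mean inequality give

$$F(A,B)\ge N\Big(\operatorname{Cap}(a,b)\prod_ix_iy_i\Big)^{1/2N}.$$

Since $\cosh u\ge e^u/2$ and $e^F\ge(eF/2N)^{2N}$, it follows that

$$\Phi(x,y)\ge2^{-d}e^{F(A,B)}\ge2^{-d}(e/2)^{2N}\operatorname{Cap}(a,b)\prod_ix_iy_i .\tag{8}$$

*Extraction of the coefficient.* Following [12], we apply $\partial/\partial x_i$ at $x_i=0$ successively for $i=1,\dots,N$. Each function obtained is a locally uniform limit of polynomials that have nonnegative coefficients and are stable in $(x,-y)$ or zero.

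Fix positive values of all remaining variables except the next $x_i$, and call the resulting function $q(u)$. It is a limit of real-rooted polynomials with nonnegative coefficients. Therefore, if $q(0)>0$,

$$q(u)\le q(0)\exp\big(uq'(0)/q(0)\big)\qquad(u>0).$$

Suppose $q(u)\ge\gamma u$ for all $u>0$, with $\gamma>0$. If $q(0)=0$, then $q'(0)\ge\gamma$. Otherwise $q'(0)>0$, and the choice $u=q(0)/q'(0)$ gives $q'(0)\ge\gamma/e$. Thus each step costs at most a factor $e$ in (8).

The function $\Phi$ consists of terms of equal degree in $x$ and $y$. After $N$ steps we therefore have a homogeneous polynomial of degree $N$ in $y$. It is nonzero and stable, with nonnegative coefficients. Gurvits's inequality and Stirling's bound yield

$$\Gamma\ge\frac{N!}{N^N}\,e^{-N}2^{-d}(e/2)^{2N}\operatorname{Cap}(a,b)\ge\sqrt{2\pi N}\,2^{-d}4^{-N}\operatorname{Cap}(a,b).\tag{9}$$

*Expansion in blocks.* Write $h(u)=\cosh\sqrt u=\sum_nu^n/(2n)!$. Apply the Cauchy–Binet formula to $\det[u_i^{d-j}h(u_i)]$ and divide by the Vandermonde determinant. This gives the standard character expansion (cf. [13])

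$$\det h(X)=\sum_\lambda\gamma_\lambda\operatorname{Tr}R_\lambda(X),\qquad\gamma_\lambda=\frac{\det[q_{d-j}(\ell_i)]_{i,j=1}^d}{\prod_i(2\ell_i)!}.$$

Here the sum is over partitions of all sizes, $q_0=1$, and $q_m(u)=2u(2u-1)\cdots(2u-2m+1)$.

The coefficient of $x_1\cdots x_N$ in $A^{\otimes N}$ is $N!\,\Omega_a$. For a partition $\lambda$ of $N$, its coefficient in $R_\lambda(A)$ is therefore $N!\,a_\lambda/m_\lambda$. Consequently

$$\Gamma=\sum_{|\lambda|=N}\gamma_\lambda\,(N!/m_\lambda)^2\operatorname{Tr}a_\lambda b_\lambda .$$

By (9), the first inequality in (7) holds with

$$w_\lambda=\frac{2^d4^N}{\sqrt{2\pi N}}\,\frac{|\det[q_{d-j}(\ell_i)]|}{\Delta_\lambda^2}\prod_i\binom{2\ell_i}{\ell_i}^{-1}.\tag{10}$$

*Size of the weights.* Since $q_m$ has degree $2m$, the determinant in (10) is a fixed linear combination of determinants $\det[\ell_i^{n_j}]$ with $n_j\le2(d-j)$. Each nonzero one equals $\pm\Delta_\lambda s_\mu(\ell)$, where $s_\mu$ is a Schur polynomial and $\mu_j\le d-j$. The exponent of every monomial of $s_\mu$ is majorized by $\mu$, and the $\ell_j$ decrease. Hence

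$$s_\mu(\ell)\le C\prod_j\ell_j^{\mu_j}\le CG_\lambda .$$

The inequality $\binom{2n}n\ge4^n/\sqrt{\pi(n+1/2)}$ and the identity $\sum_i\ell_i=N+d(d-1)/2$ bound the last product in (10) by $C4^{-N}N^{d/2}$. This proves (7). ∎

**Lemma 2.** *For every composition $a$ and every $\lambda$,*

$$\|a_\lambda\|\le(4d)^{d(d-1)/2}\,\frac{\Delta_\lambda}{G_\lambda}.$$

*Proof.* Fix $\lambda$, and choose $a$ to maximize $\|a_\lambda\|$. The block is linear in each $\rho_i$, so we can take pure states $\rho_i=|\psi_i\rangle\langle\psi_i|$. We may assume that the maximum is positive.

A scaling argument of Kempf–Ness type [14] shows that these vectors are well spread. Let $P$ be a projector of rank $d-k+1$, and put $g=1-P+e^{-t}P$ with $t\ge0$. Let $\tilde a$ consist of the normalized vectors $g^{-1}\psi_i$. Then

$$a_\lambda=\Big(\prod_i\|g^{-1}\psi_i\|^2\Big)R_\lambda(g)\,\tilde a_\lambda\,R_\lambda(g).$$

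All weights of $R_\lambda$ are majorized by $\lambda$, so $\|R_\lambda(g)\|=e^{-t(\lambda_k+\dots+\lambda_d)}\le e^{-t\lambda_k}$. Maximality now implies

$$1\le e^{-2t\lambda_k}\prod_i\big(1+(e^{2t}-1)\|P\psi_i\|^2\big).$$

Differentiating at $t=0$, we obtain

$$\sum_i\|P\psi_i\|^2\ge\lambda_k\qquad\text{whenever }\operatorname{rank}P=d-k+1.\tag{11}$$

Next we estimate the integral in (4). Put $\delta_i(U)=1-|\langle\psi_i,U\psi_i\rangle|^2$, so that $|\phi_a|\le\exp(-\frac12\sum_i\delta_i)$. Let $n$ be the number of positive parts among $\lambda_1,\dots,\lambda_{d-1}$.

Choose random indices $i_1,\dots,i_n$ by the adaptive sampling rule of [15]. If $E_{k-1}$ is the span of the vectors already chosen, take $i_k=i$ with probability proportional to $\operatorname{dist}(\psi_i,E_{k-1})^2$. Let $\eta_k>0$ be this squared distance for the chosen index. By (11) the normalizing sum is at least $\lambda_k$, so

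$$\mathbb E\,[\lambda_k\delta_{i_k}/\eta_k]\le\sum_i\delta_i .$$

Summing over $k$ and using Jensen's inequality gives

$$|\phi_a(U)|\le\mathbb E\exp\Big(-\frac1{2d}\sum_{k=1}^n\frac{\lambda_k\delta_{i_k}(U)}{\eta_k}\Big).\tag{12}$$

Now fix the indices and let $U$ be Haar distributed. Condition on the restriction of $U$ to $E_{k-1}$; this determines $\delta_{i_1},\dots,\delta_{i_{k-1}}$. The component of $U\psi_{i_k}$ in $(UE_{k-1})^\perp$ is $\sqrt{\eta_k}\,\xi$, where $\xi$ is a uniformly distributed unit vector of that space.

The space $(UE_{k-1})^\perp$ has dimension $d-k+1$, so it contains a subspace $Z$ of dimension $m=d-k$ orthogonal to $\psi_{i_k}$. Then $\delta_{i_k}\ge\eta_k\|P_Z\xi\|^2$. The variable $u=\|P_Z\xi\|^2$ has density $mu^{m-1}$ on $[0,1]$, so the mean of $e^{-su}$ is at most $m!/s^m$. Integrating (12) successively for $k=n,\dots,1$, we get

$$\int|\phi_a|\,dU\le\prod_{k=1}^n(d-k)!\,(2d/\lambda_k)^{d-k}.$$

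The lemma follows from (4), the formula for $D_\lambda$, and $1+\lambda_k\le2\lambda_k$ for $k\le n$. ∎

*Proof of Theorem 1.* By the two lemmas, (3) applies with $W=CN^{(d-1)/2}$. This is the lower bound in (5). The upper bound follows from $\varepsilon\le F/2$ by inserting $X^{\otimes N}$ in (2).

The choice $X=1$ gives $\operatorname{Cap}\le1$. If $\bar a=\bar b$, Jensen's inequality yields

$$\sum_i\big[\log\operatorname{Tr}\rho_iX+\log\operatorname{Tr}\sigma_iX^{-1}\big]\ge N\operatorname{Tr}\big[(\bar a-\bar b)\log X\big]=0,$$

so $\operatorname{Cap}=1$. If $\bar a\ne\bar b$, then $X=e^{-t(\bar a-\bar b)}$ with small $t>0$ gives $\operatorname{Cap}<1$.

For $d=2$ the determinant in (10) is $(4N+2)\Delta_\lambda$, and $\ell_1+\ell_2=N+1$. Thus

$$w_\lambda\le\frac{\pi(2N+1)(N+2)}{\sqrt{2\pi N}\,\Delta_\lambda}.$$

For a unit vector $\psi\in\mathbb C^2$, the variable $|\langle\psi,U\psi\rangle|^2$ is uniform on $[0,1]$. Hölder's inequality in (4) therefore gives $\|a_\lambda\|\le2\Delta_\lambda/(N+2)$ for pure states, and by convexity for all states. We may take $W=2\pi(2N+1)/\sqrt{2\pi N}$, which proves (6).

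For sharpness, write $N=n_1+\dots+n_d$ with each $n_x\in\{\lfloor N/d\rfloor,\lceil N/d\rceil\}$. Let $a$ contain $n_x$ copies of the basis vector $e_x$, and let $b$ consist of the vectors

$$\sum_{x=1}^d\sqrt{n_x/N}\;e^{2\pi\mathrm i jx/N}e_x,\qquad j=1,\dots,N.$$

Both density matrices equal $\operatorname{diag}(n_x/N)$. Measure every particle in the basis $e_x$, and answer $a$ exactly when the counts are $(n_1,\dots,n_d)$. By Stirling's formula, the error probability is

$$\frac12\,N!\prod_x\frac{(n_x/N)^{n_x}}{n_x!}\sim\tfrac12\,d^{d/2}(2\pi N)^{-(d-1)/2}.$$

∎

## 4 Repeated compositions

Now fix two compositions $a,b$ of length $L$ with $\bar a=\bar b=\rho$, which are not rearrangements of each other. Repeat each of them $M$ times, shuffle all $N=ML$ particles, and call the least error $p_M$. In this section $\Omega_a$, $\phi_a$ and $a_\lambda$ refer to the repeated list, and constants may depend on $a$ and $b$.

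Join two states of a list whenever they are not orthogonal, and call the connected components *classes*. Let $r$, $r'$ and $s$ be the numbers of classes of $a$, of $b$, and of the combined list. Let $\nu\ge2$ be the least integer with

$$\sum_{i=1}^L\rho_i^{\otimes\nu}\ne\sum_{i=1}^L\sigma_i^{\otimes\nu}.$$

Such an integer exists. Otherwise the numbers $\operatorname{Tr}\rho_iH$ and $\operatorname{Tr}\sigma_iH$ would have the same power sums for an observable $H$ that separates all the distinct states.

**Theorem 2.** *We have $s\le\min(r,r')$, and as $M\to\infty$,*

$$p_M\asymp M^{-(\max(r,r')-s)/2}.\tag{13}$$

*In particular, $p_M\to0$ unless $r=r'=s$. If $r=r'=s$, then*

$$\tfrac12-p_M\asymp M^{-(\nu-2)/2}.\tag{14}$$

*Both orders are attained by measuring each particle separately in one fixed basis.*

*Proof.* Restrict the Hilbert space to the support of $\rho$. The classes of the combined list span orthogonal sectors $\mathcal H_1,\dots,\mathcal H_s$, with projectors $P_\alpha$. Each of the two lists has exactly $L\operatorname{Tr}\rho P_\alpha$ members in $\mathcal H_\alpha$. These two sublists have the same average, which is invertible on $\mathcal H_\alpha$. If they have $r_\alpha$ and $r'_\alpha$ classes, then $r=\sum_\alpha r_\alpha\ge s$ and $r'=\sum_\alpha r'_\alpha\ge s$.

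Measuring the sector of every particle leaves both beam states unchanged, and the outcome has the same distribution for both. Hence

$$p_M=\varepsilon\Big(\bigotimes_\alpha\Omega_a^\alpha,\ \bigotimes_\alpha\Omega_b^\alpha\Big),\tag{15}$$

where $\Omega_a^\alpha$ and $\Omega_b^\alpha$ are the beam states of the sublists.

*Lower bound in (13).* Consider one sector, of dimension $d_\alpha$. For a matrix $X$ on it, put $z_i=\operatorname{Tr}\rho_iX$ and

$$Q(X)=\tfrac12\sum_i\Big(\|(X-z_i)\rho_i^{1/2}\|_2^2+\|\rho_i^{1/2}(X-z_i)\|_2^2\Big),$$

where the sum is over the sublist of $a$. This nonnegative quadratic form vanishes exactly when $X\rho_i=\rho_iX=z_i\rho_i$ for all $i$. In that case $z_i\rho_i\rho_j=\rho_iX\rho_j=z_j\rho_i\rho_j$, so $z_i$ is constant on classes. The null space of $Q$ is thus the span $\mathcal A$ of the $r_\alpha$ class projectors, and $Q(X)\ge c\operatorname{dist}(X,\mathcal A)^2$ in the Hilbert–Schmidt norm.

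The unitaries in $\mathcal A$ form a torus $\mathbb T$ of dimension $r_\alpha$. Each element of $\mathcal A$ has a nearest unitary in $\mathbb T$, namely its polar part. Hence $\operatorname{dist}(U,\mathbb T)\le2\operatorname{dist}(U,\mathcal A)$ for unitary $U$. For such $U$ we also have $Q(U)=\sum_i(1-|z_i|^2)$, and therefore

$$\int|\phi_a|\,dU\le\int e^{-MQ(U)/2}dU\le\int e^{-cM\operatorname{dist}(U,\mathbb T)^2/8}dU\le CM^{-(d_\alpha^2-r_\alpha)/2}.$$

Combining this with (4), (7) and $G_\lambda\le CM^{d_\alpha(d_\alpha-1)/2}$ gives

$$w_\lambda\|a_\lambda\|\le CM^{(r_\alpha-1)/2}.$$

The same holds for $b$ with $r'_\alpha$.

The blocks of the states in (15) are tensor products of sector blocks. Give them the products of the sector weights. The sum in (3) then factorizes, and it is at least 1 by Lemma 1. We may take $W=CM^{(\max(r,r')-s)/2}$, which proves the lower bound.

*Upper bound in (13).* Suppose $r\ge r'$. Measure on each particle the $r$ class projectors $\Pi_\beta$ of $a$. For the beam $a$ the counts are certain; answer $a$ when these counts occur.

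For the beam $b$ the count vector is a sum of $M$ independent, identically distributed lattice vectors. A vector $z\in\mathbb R^r$ lies in the kernel of their covariance exactly when $\sum_\beta z_\beta\Pi_\beta$ is scalar on the support of every $\sigma_j$. By the argument above, this means that the operator is a combination of the $s$ sector projectors. The covariance therefore has rank $r-s$.

A lattice random walk with finite steps and covariance of rank $n$ takes any given value at time $M$ with probability $O(M^{-n/2})$ [16, §7]. This proves the upper bound.

*Lower bound in (14).* Choose a Hermitian $H$ with

$$\gamma=\sum_i\big[(\operatorname{Tr}\rho_iH)^\nu-(\operatorname{Tr}\sigma_iH)^\nu\big]\ne0,$$

and put $U=e^{\mathrm iH/\sqrt M}$. Expand $\log\operatorname{Tr}\rho_iU$ in powers of $\operatorname{Tr}\rho_i(U-1)$, and likewise for $\sigma_i$. The terms of order below $\nu$ cancel exactly, so

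$$\log\frac{\phi_a(U)}{\phi_b(U)}=\frac{(-1)^{\nu-1}\mathrm i^\nu\gamma}{\nu}\,M^{1-\nu/2}\,(1+o(1)).$$

For $\nu=2$ the limit is the nonzero real number $\gamma/2$. Moreover, $|\phi_b(U)|\to\exp(-\frac12\sum_i\operatorname{Var}_{\sigma_i}H)>0$. In all cases, then,

$$\|\Omega_a-\Omega_b\|_1\ge|\phi_a(U)-\phi_b(U)|\ge cM^{1-\nu/2}$$

for large $M$. The functions $\phi_a,\phi_b$ here are characteristic functions of the sum of $H$ over all particles. Measuring each particle in an eigenbasis of $H$ therefore achieves this order.

*Upper bound in (14).* We adapt the second-moment method of [7]. In each sector the moments of order below $\nu$ agree. By (15) and the triangle inequality it suffices to treat one sector. So we assume that each list forms a single class and that $\rho>0$ on $\mathbb C^d$, with $d\ge2$.

Give the $d\times d$ matrices the inner product

$$\langle X,Y\rangle_\rho=\operatorname{Tr}X^*\rho^{-1/2}Y\rho^{-1/2}.$$

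Then $\rho$ is a unit vector. By Hölder's inequality, the induced norm $\|\cdot\|_\rho$ on tensor products dominates the trace norm.

The Gram matrix $\frac1L\langle\rho_i,\rho_j\rangle_\rho$ is positive semidefinite and doubly stochastic. It is also irreducible. Otherwise the list would split into two nonempty parts whose contributions $A$ and $B$ to $\rho$ satisfy $A\rho^{-1/2}B=0$. Then $A\rho^{1/2}=A\rho^{-1/2}A$ would be Hermitian, so $A$ would commute with $\rho^{1/2}$. This gives $AB=0$, contradicting the assumption of a single class.

By the Perron–Frobenius theorem the eigenvalue 1 is simple. The operator $\frac1L\sum_i|\rho_i\rangle\langle\rho_i|$ has the same nonzero spectrum and fixes $\rho$. Write a unit vector as $\zeta=z\rho+\xi$ with $\xi\perp\rho$, and put $u=\|\xi\|_\rho^2$. Then, for some $0<\kappa<1$,

$$\frac1L\sum_i|\langle\rho_i,\zeta\rangle_\rho|^2\le1-\kappa u,$$

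and we can choose $\kappa$ so that the same holds for $b$.

Put $f=\prod_{i=1}^L\langle\rho_i,\zeta\rangle_\rho$ and $g=\prod_{i=1}^L\langle\sigma_i,\zeta\rangle_\rho$. The arithmetic–geometric mean inequality gives $|f|^2,|g|^2\le e^{-\kappa Lu}$.

Also $\langle\rho_i,\zeta\rangle_\rho=z+\langle\rho_i,\xi\rangle_\rho$. By Newton's identities, the terms of degree below $\nu$ in $\xi$ are the same in $f$ and $g$. Hence $|f-g|^2\le Cu^\nu$, and

$$|f^M-g^M|^2\le CM^2u^\nu e^{-\kappa L(M-1)u}.$$

Let $n=d^2-1$, and take $\zeta$ uniformly distributed on the unit sphere. Then $u$ has density $nu^{n-1}$. The projector onto symmetric tensors is $\binom{N+n}n\mathbb E\,|\zeta^{\otimes N}\rangle\langle\zeta^{\otimes N}|$, and $\Omega_a-\Omega_b$ is a symmetric tensor. Therefore

$$\|\Omega_a-\Omega_b\|_1^2\le\|\Omega_a-\Omega_b\|_\rho^2=\binom{N+n}n\,\mathbb E\,|f^M-g^M|^2\le CM^{n+2}M^{-n-\nu}=CM^{2-\nu}.$$

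This proves (14). ∎

Let us apply the theorem to spin 1/2. In d'Espagnat's example $r=r'=2$ and $s=1$, so the error has order $N^{-1/2}$. Here the constant can be found as well.

Write $N=2K$ and $\beta_N=2^{-N}\binom NK\sim2/\sqrt{2\pi N}$. In the block of total spin $j$, the two beams give the pure states of zero spin projection along $Oz$ and along $Ox$. Both have the weight

$$v_j=\frac{2j+1}{K+j+1}\binom N{K-j}\Big/\binom NK\le\frac{2j+1}{K+1}.$$

Their squared overlap is $u_j=P_j(0)^2=O(1/(j+1))$, where $P_j$ is the Legendre polynomial. The sum $\sum_jv_ju_j$ is the probability that the second beam has zero spin along $Oz$, which is $\beta_N$. Since $\sum_jv_ju_j^2=O(N^{-1}\log N)$, we obtain

$$p=\frac12\sum_{j=0}^Kv_j\big(1-\sqrt{1-u_j}\big)=\frac{\beta_N}4+O\Big(\frac{\log N}N\Big)\sim\frac1{2\sqrt{2\pi N}}.\tag{16}$$

Testing whether the total spin along $Oz$ vanishes has error $\beta_N/2$. The optimal joint measurement thus halves the error of d'Espagnat's test, asymptotically. By (6), no other pair of spin 1/2 beams with equal density matrices can lower it by more than a further asymptotic factor 4.

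Every value of $\nu$ in (14) occurs. For $\nu\ge3$, let $a$ consist of the pure states at the vertices of a regular $\nu$-gon on a great circle of the Bloch sphere. Let $b$ be the same polygon turned by $\pi/\nu$. Then $r=r'=s=1$. Trigonometric polynomials of degree below $\nu$ have equal sums over the two polygons, whereas $\cos^\nu\theta$ does not. The best advantage over guessing therefore has order $N^{-(\nu-2)/2}$.

For two equilateral triangles on different great circles, the second moments already differ. The error then stays bounded away from both $0$ and $\frac12$.

## 5 Concluding remarks

The one-particle density matrix does not determine the state of a beam, but it decides whether discrimination can be exponentially reliable. For repeated compositions with different density matrices, the upper bound in (5) decays exponentially. With equal density matrices, the error is at least $c_dN^{-(d-1)/2}$. The error of a fixed test is affine in each state. So this bound also holds when the compositions vary from run to run, provided each has the same average $\rho$.

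Both assumptions are needed. If the order is known, the alternating beams of [2] have squared overlap $2^{-N}$ and can be distinguished with exponentially small error. If one spin of a balanced $Oz$ beam is reversed, the new beam is perfectly distinguishable from the old one, although the density matrix has changed only by $O(1/N)$.

None of this permits signalling. In the EPR experiment the composition is random, and its average gives $\rho^{\otimes N}$ for every setting, as shown in [2].

We have not determined the best constant $c_d$. For $d=2$, formulas (6) and (16) fix its asymptotic value within a factor 4. Whether d'Espagnat's pair is asymptotically the most distinguishable one is left open.
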